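\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of maximal regularity]{A short proof of maximal regularity for quasilinear Neumann problems with superlinear gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimates of Cirant, Goffi and Leonori for equations of $p$-Laplace type with a coercive first-order term, $L^q$ data and Neumann conditions on convex domains. One weighted inequality yields both of their theorems, including the endpoint exponent. The resulting bounds are explicit and hold for every $p>1$.
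\end{abstract}

\maketitle

\section{Introduction}

By the Calder\'on--Zygmund theory, the second derivatives of a solution of $-\Delta u=f$ inherit the $L^q$ integrability of $f$ for $1<q<\infty$. P.-L. Lions conjectured that both terms on the left of $-\Delta u+|Du|^\gamma=f$ do the same in dimension $N$ when $q>N(\gamma-1)/\gamma$. This note concerns the quasilinear version of his question. The prototype is
\[
\lambda u-\dv(|Du|^{p-2}Du)+|Du|^\gamma=f\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is convex, $\lambda\ge0$ and $\gamma>\max\{1,p-1\}$. For a class of such problems Cirant, Goffi and Leonori \cite[Theorems 2.1 and 3.1]{CGL} proved a priori estimates of the form
\begin{equation}\label{i1}
p>1,\quad f\in L^N(\Omega)\implies Du\in L^\eta(\Omega)\ \text{ for all }\eta<\infty,
\end{equation}
and, as their main result,
\begin{equation}\label{i2}
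p\ge2,\quad f\in L^q(\Omega),\quad q>2,\quad q\ge q_*:=\frac{N(\gamma-p+1)}{\gamma}\implies |Du|^\gamma\in L^q(\Omega).
\end{equation}
At the endpoint $q=q_*$ their bound requires smallness or uniform integrability of $f$. We give a simpler proof of both theorems in their full generality. It also removes the restriction $p\ge2$ from \eqref{i2}, which is listed as an open problem in \cite[Section 4]{CGL} and \cite[Section 2]{G2}.

For $p=2$, \eqref{i1} is due to Lions \cite{L}, who used an integral form of the Bernstein method. Cirant and Goffi \cite{CG} proved \eqref{i2} for $p=2$ and $q>q_*$ on the torus. They combined that method with a continuity argument on superlevel sets, related to the one in \cite{GMP}, and the same scheme is followed in \cite{GP,CGL}. For linear diffusions there are also proofs by duality when $\gamma<2$ \cite{G1}, and by blow-up when $\gamma>2$, see \cite{CV} and, for the endpoint, \cite{K}. These rely on linear $W^{2,q}$ theory, and the blow-up proofs also need Liouville theorems.

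The proof of \eqref{i2} in \cite{CGL} uses powers of $(|Du|-k)^+$ as weights. After an auxiliary exponent has been tuned, it arrives at a family of nonlinear inequalities $Z_k^{(N-2)/N}\le\omega_k+cZ_k$ for integrals $Z_k$ of such powers. An $L^1$ bound on $Du$ makes $\omega_k$ small, and continuity in $k$ then excludes the large solutions of these inequalities. Estimate \eqref{i1} is obtained by a separate computation.

Our proof is also an integral Bernstein argument, but it needs just one linear inequality at one level. Let $\lambda=0$, and think of $h$ as $|Du|^\gamma$ and of $X$ as $|Du|^{p-2}Du$. If the equation is tested with $\dv(W(h)X)$, coercivity gains $\int W(h)h^2$, while the first-order term costs $C\int W(h)h^2/\sigma(h)$, where $\sigma(t)=tW'(t)/W(t)$. For the natural weight $t^{q-2}$ the slope $\sigma$ may be too small. We therefore steepen it below a level $k$, and take
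\[
W(t)=t^{q-2}\min\{t,k\}^b\qquad\text{with $b$ large.}
\]
Below $k$ the cost is now absorbed by the gain. Above $k$ it is absorbed through the Sobolev inequality, provided that $\int_{\{h>k\}}h^{q_*}\le\delta$ for a fixed small $\delta$. We choose the \emph{least} $k\ge2$ with this property. Unless $k=2$, the outcome is
\[
\delta k^{q-q_*}\le\int_{\{h\ge k\}}h^q\le C\int_\Omega G^q\min\{G/k,1\}^b,\qquad G=\max\{1,|f|\}.
\]
This bounds the level $k$ itself, and hence $\|h\|_{L^q}$. It does so even for $q=q_*$, since the right-hand side tends to zero as $k\to\infty$. The same weight with $k>\max h$ gives \eqref{i1}. Thus the nonlinear inequalities, the continuity argument, the auxiliary exponent, the $L^1$ bound on $Du$ and the second computation are no longer needed.

Several ingredients are borrowed. The absorption of the first-order term by a steep weight is the mechanism of \cite{L} and \cite[Section 2]{CGL}. Truncated powers, combined with the absorption of a potential that is small in $L^{N/2}$, are familiar from the Brezis--Kato argument \cite{BK}. Our choice of $k$ resembles the choice of a first concentration scale in blow-up proofs such as \cite{K}. Working with the field $X$ instead of $Du$ follows \cite{CM,GM}, and the boundary term is handled as in \cite[Section 3.1]{Gr}.

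\medskip
\textit{Plan of the paper}. Section \ref{s2} contains the weighted inequality and the proof of \eqref{i1}. In Section \ref{s3} we choose the level and prove \eqref{i2}. Section \ref{s4} is not needed for these proofs. It collects some comments, among them a linear bound for the model equation.

\section{Gradient estimates for $q$ near $N$}\label{s2}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded convex domain of class $C^2$ with outer unit normal $\nu$. As in \cite{CGL}, we prove estimates, uniform in $\eps\in(0,1]$, for the regularized problem
\begin{equation}\label{P}
\begin{cases}
\lambda u-\dv\big(a(\sqrt{|Du|^2+\eps})\,Du\big)+H(Du)=f&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\lambda\ge0$, and solutions are understood to belong to $C^2(\overline\Omega)$. Fix $p>1$ and $\gamma>\max\{1,p-1\}$. We suppose that $a\in C^1(0,\infty)$ and that, for some $c_a\in(0,1]$,
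\begin{equation}\tag{A}\label{A}
a(t)\ge c_at^{p-2},\qquad a(t)+ta'(t)\ge c_a\,a(t)\qquad\text{for }t>0.
\end{equation}
We also suppose that there are $k_1,c_H,C_H>0$ such that $H$ is differentiable for $|\xi|>k_1$, with
\begin{equation}\tag{H}\label{H}
H(\xi)\ge c_H|\xi|^\gamma,\qquad |H_\xi(\xi)|\le C_H|\xi|^{\gamma-1}\qquad\text{for }|\xi|>k_1.
\end{equation}
By the \emph{data} we mean $N,p,\gamma,c_a,c_H,C_H,k_1$ and $\Omega$. Constants denoted by $C$ depend only on the data and on the exponents under consideration. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$.

\begin{thm}\label{main1}
Assume \eqref{A} and \eqref{H}. If $\eta$ is large enough in terms of the data, every solution of \eqref{P} satisfies
\[
\|Du\|_\eta\le C\Big(1+\|f-\lambda u\|_{q_\eta}^{\frac1{p-1}}\Big),\qquad\text{where}\quad\frac1{q_\eta}=\frac1N+\frac{p-1}{\eta}.
\]
In particular $q_\eta\nearrow N$ as $\eta\to\infty$.
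\end{thm}

\begin{rem}\label{hyp}
The hypotheses of \cite[Theorem 3.1]{CGL} contain \eqref{A} and \eqref{H}. In \cite[Theorem 2.1]{CGL} the coefficient is written as a function of $t^2$, and the conditions on it again give \eqref{A}. There $H$ is radial, with $H\ge c_H|\xi|^\gamma$ and $|H_{\xi\xi}|\le C_H|\xi|^{\gamma-2}$. The Hessian of a radial function has an eigenvalue of modulus $|H_\xi|/|\xi|$, so \eqref{H} holds with $k_1=1$. Hence Theorem \ref{main1} contains \cite[Theorem 2.1]{CGL}. The constants in \cite{CGL}, like ours, depend on $\Omega$ through the Sobolev inequality.
\end{rem}

Given a solution $u$, we set
\[
v=\sqrt{|Du|^2+\eps},\qquad X=a(v)Du,\qquad h=\max\Big\{1,\Big(\frac{v}{k_1+1}\Big)^{\gamma}\Big\},
\]
\[
g=f-\lambda u,\qquad G=\max\{1,|g|\},\qquad \alpha=\frac{p-1}{\gamma}\in(0,1),\qquad q_*=N(1-\alpha).
\]
Then $X$ is $C^1$ and $h$ is Lipschitz on $\overline\Omega$, $|Du|^\gamma\le Ch$, and \eqref{P} reads
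\begin{equation}\label{eq}
\dv X=H(Du)-g\quad\text{in }\Omega,\qquad X\cdot\nu=0\quad\text{on }\partial\Omega.
\end{equation}
On the closure of $\{h>1\}$ we have $|Du|>v-1\ge k_1v/(k_1+1)\ge k_1$. So $H(Du)$ is Lipschitz near that set, and \eqref{A}, \eqref{H} give
\begin{equation}\label{str}
h\le CH(Du),\qquad v|H_\xi(Du)|\le Ch,\qquad |D(h^\alpha)|\le Ca(v)|Dv|\qquad\text{on }\{h>1\}.
\end{equation}

We begin with a classical consequence of convexity, cf. \cite[Section 3.1]{Gr}. Our convention is $(DX)_{ij}=\partial_jX_i$.

\begin{lemma}\label{conv}
If $\phi\ge0$ and $Y=\phi X$ is Lipschitz on $\overline\Omega$, then
\[
\int_\Omega\tr(DX\,DY)\le\int_\Omega\dv X\,\dv Y.
\]
\end{lemma}

\begin{proof}
For a smooth field $Z$ we have $\dv Z\dv Y-\tr(DZ\,DY)=\dv(Y\dv Z-DZ\,Y)$. Integrating, and letting $Z\to X$ in $C^1(\overline\Omega)$, we get
\[
\int_\Omega\big(\dv X\dv Y-\tr(DX\,DY)\big)=-\int_{\partial\Omega}\phi\,(DX\,X)\cdot\nu.
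\]
Differentiating $X\cdot\nu=0$ in the tangent direction $X$ gives $-(DX\,X)\cdot\nu=X\cdot\partial_X\nu$. This is nonnegative because $\Omega$ is convex.
\end{proof}

The next lemma is the only step in the proof of the two theorems that uses the equation.

\begin{lemma}\label{bern}
Let $W:[1,\infty)\to[1,\infty)$ be continuous and piecewise $C^1$, with $W(1)=1$ and $\sigma(t):=tW'(t)/W(t)>0$ for $t>1$ (at corners we take the left derivative). Then, with $W$ and $\sigma$ evaluated at $h$,
\begin{equation}\label{B}
\int_{\{h>1\}}\Big((W-1)h^2+\sigma W|D(h^\alpha)|^2\Big)\le C_0\int_{\{h>1\}}\Big((1+\sigma)Wg^2+\frac{W-1}{\sigma}\,h^2\Big),
\end{equation}
where $C_0$ depends on the data but not on $W$.
\end{lemma}

\begin{proof}
We use Lemma \ref{conv} with $\phi=W(h)-1$. Both $\phi$ and $D\phi$ vanish a.e. on $\{h=1\}$, so we work on $\{h>1\}$, where $D\phi=\gamma\sigma W\,Dv/v$ a.e. Write $d=\dv X$ and $P=a(v)|Dv|$. By the identity $D^2u\,Du=vDv$ and \eqref{A},
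\begin{equation}\label{DX}
DX=A\,D^2u,\qquad\text{where}\quad A=a(v)I+\frac{a'(v)}{v}\,Du\otimes Du\ \ge\ c_a\,a(v)I.
\end{equation}
Thus $DX$ is similar to the symmetric matrix $A^{1/2}D^2u\,A^{1/2}$, whence $\tr((DX)^2)\ge d^2/N$. Moreover $DX\,X=a(v)v\,A\,Dv$. Therefore
\[
\tr(DX\,DY)=\phi\tr((DX)^2)+(DX\,X)\cdot D\phi\ge\frac1N\,\phi d^2+c_a\gamma\,\sigma WP^2.
\]
On the other side we insert \eqref{eq} and integrate the term containing $H$ by parts. Since $Y\cdot\nu=0$, this and \eqref{str} give
\begin{align*}
\int d\,\dv Y&=-\int\phi\,a(v)v\,H_\xi(Du)\cdot Dv-\int g\,(\phi d+X\cdot D\phi)\\
&\le\int\big(C\phi hP+\phi|g||d|+\gamma\sigma W|g|P\big).
\end{align*}
We combine the two bounds by Lemma \ref{conv}, and apply Young's inequality to each of the last three products. As $\phi\le W$, we obtain
\[
\int\big(\phi d^2+\sigma WP^2\big)\le C\int\Big((1+\sigma)Wg^2+\frac{\phi}{\sigma}\,h^2\Big).
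\]
Finally, $h^2\le C(d^2+g^2)$ and $|D(h^\alpha)|\le CP$ by \eqref{eq} and \eqref{str}.
\end{proof}

We now choose the weight.

\begin{lemma}\label{key}
Let $q>2$ and $b\ge b_0:=\max\{1,2C_0\}$. There are $\delta>0$ and $C_1\ge1$, depending only on the data, $q$ and $b$, with the following property. If $k\ge2$ satisfies
\begin{equation}\label{tail}
\int_{\{h>k\}}h^{q_*}\le\delta,
\end{equation}
then for $W(t)=t^{q-2}\min\{t,k\}^b$ we have
\begin{equation}\label{K}
\big\|W(h)h^{2\alpha}\big\|_{\frac N{N-2}}+\int_\Omega W(h)h^2\le C_1\int_\Omega W(h)G^2.
\end{equation}
\end{lemma}

\begin{proof}
On $\{1<h\le k\}$ we have $\sigma=q-2+b\ge2C_0$, so this part of the last term in \eqref{B} is absorbed by the left-hand side. On $\{h>k\}$ we have $\sigma=q-2$. Also $Wh^2\le2(W-1)h^2+4W$, because $W\ge2$ where $h\ge2$. Hence
\[
\int_\Omega W\big(h^2+|D(h^\alpha)|^2\big)\le C\int_\Omega WG^2+C\int_{\{h>k\}}Wh^2.
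\]
The function $w=W^{1/2}h^\alpha$ satisfies $w^2\le Wh^2$ and $|Dw|\le\big(1+\frac{q-2+b}{2\alpha}\big)W^{1/2}|D(h^\alpha)|$. So the Sobolev inequality gives
\[
\|w^2\|_{\frac N{N-2}}+\int_\Omega Wh^2\le C\int_\Omega WG^2+C\int_{\{h>k\}}w^2h^{2(1-\alpha)},
\]
with $C$ independent of $k$. By H\"older's inequality and \eqref{tail}, the last integral is at most $\delta^{2/N}\|w^2\|_{N/(N-2)}$. It is absorbed if we fix $\delta$ by $C\delta^{2/N}=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\ell=\eta/\gamma$ and $m=\frac{N-2}{N}\ell-2\alpha$, so that $\frac m\ell+\frac2{q_\eta}=1$. Assume that $\eta$ is so large that $m\ge b_0+1$. We apply Lemma \ref{key} with $q=3$, $b=m-1$ and $k=1+\max h$. Then \eqref{tail} is trivial and $W(h)=h^m$, so that
\[
\|h\|_\ell^{m+2\alpha}\le C_1\int_\Omega h^mG^2\le C_1\|h\|_\ell^m\|G\|_{q_\eta}^2.
\]
Hence $\|Du\|_\eta^{p-1}\le C\|h\|_\ell^\alpha\le C\|G\|_{q_\eta}$.
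\end{proof}

\section{Maximal regularity estimates for $p>1$}\label{s3}

We keep the setting and the notation of Section \ref{s2}.

\begin{thm}\label{main2}
Assume \eqref{A} and \eqref{H}. Let $q>2$, $f\in L^q(\Omega)$, and let $u$ be a solution of \eqref{P}.
\begin{itemize}
\item[(a)] If $q>q_*$, then
\[
\big\||Du|^\gamma\big\|_q\le C\big(1+\|f-\lambda u\|_q\big)^{\frac{q}{q-q_*}}.
\]
\item[(b)] Let $q=q_*$. There is $\delta_0>0$, depending only on the data, such that if $\|(|f|-M)^+\|_q\le\delta_0$ for some $M\ge1$, then
\[
\|Du\|_{\gamma q}\le C_\lambda\big(M+\lambda\|u\|_1\big),
\]
where $C_\lambda$ depends only on the data and on $\lambda$.
\end{itemize}
\end{thm}

\begin{rem}
By Remark \ref{hyp}, this contains all of \cite[Theorem 3.1]{CGL}. Part (a) is the first assertion of that theorem, with no dependence on $\|Du\|_1$. Its endpoint hypothesis $\gamma>N(p-1)/(N-2)$ is equivalent to $q_*>2$. Its case (i), where $\lambda=0$ and $\|f\|_q$ is small, is (b) with $M=1$. In its case (ii), $\lambda>0$ and $f$ ranges over an $L^q$-uniformly integrable family. Then a single $M$ serves for the whole family, and $\|u\|_1\le C\|u\|_q$. Our $f$ stands for the regularized datum $f_\eps$ of \cite{CGL}. By Jensen's inequality, mollification increases neither $\|f\|_q$ nor $\|(|f|-M)^+\|_q$.
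\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $b=b_0+q/(\gamma-1)$, and take $\delta$ and $C_1$ from Lemma \ref{key}. Let $k$ be the least number in $[2,\infty)$ for which \eqref{tail} holds. It exists because the integral in \eqref{tail} is right-continuous in $k$ and vanishes for large $k$.

Let $L=\sqrt{2C_1}$. Distinguishing the cases $h\ge LG$ and $h<LG$, we see that
\[
C_1W(h)G^2\le\tfrac12W(h)h^2+C_1W(LG)G^2.
\]
Since $W(LG)\le L^{q-2+b}W(G)$, it follows from \eqref{K} that $\int_\Omega W(h)h^2\le C\int_\Omega W(G)G^2$. Dividing by $k^b$ we get
\begin{equation}\label{up}
\int_{\{h\ge k\}}h^q\le C\int_\Omega G^q\min\{G/k,1\}^b.
\end{equation}
If $k>2$, then \eqref{tail} fails at every level in $[2,k)$, so that $\int_{\{h\ge k\}}h^{q_*}\ge\delta$. Consequently
\begin{equation}\label{level}
k=2\qquad\text{or}\qquad\delta k^{q-q_*}\le C\int_\Omega G^q\min\{G/k,1\}^b.
\end{equation}

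\medskip
$\bullet$ Let $q>q_*$. By \eqref{level} and \eqref{up},
\[
k\le2+C\|G\|_q^{\frac q{q-q_*}}\qquad\text{and}\qquad\|h\|_q\le k|\Omega|^{1/q}+C\|G\|_q.
\]
This proves (a).

\medskip
$\bullet$ Let $q=q_*$. Now \eqref{tail} gives $\|h\|_q\le Ck$, and so $\|Du\|_{\gamma q}\le Ck^{1/\gamma}$. It remains to bound $k^{1/\gamma}$, and we may assume that $k>2$. For $T\ge1$ we split the integral in \eqref{level} between $\{G>2T\}$ and $\{G\le2T\}$, and find
\[
\delta\le C_2\|(|g|-T)^+\|_q^q+C_2\,T^{q+b}k^{-b},
\]
where $C_2$ depends only on the data. Define $\delta_0$ by $C_2(2\delta_0)^q=\delta/2$, and put $\theta=b/(q+b)$. Then
\begin{equation}\label{T}
\|(|g|-T)^+\|_q\le2\delta_0\implies k^\theta\le CT.
\end{equation}
Our choice of $b$ ensures that $\theta>1/\gamma$. If $\lambda=0$, we conclude by taking $T=M$.

If $\lambda>0$, we have to enlarge $T$ to account for $\lambda u$. On a bounded convex domain, $u$ differs from its mean value at any point $x$ by at most $C\int_\Omega|x-y|^{1-N}|Du(y)|\,dy$, see \cite[Lemma 7.16]{GT}. Hence
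\[
|u|\le C_3\big(\|u\|_1+k^{1/\gamma}\big)+U,\qquad U(x)=C\int_{\{h>k\}}|x-y|^{1-N}h(y)^{1/\gamma}\,dy.
\]
Young's convolution inequality and \eqref{tail} give $\|U\|_{\gamma q}\le C$. As $\gamma>1$, there is $T_\lambda>0$, depending only on the data and on $\lambda$, such that
\[
\|(\lambda U-T_\lambda)^+\|_q^q\le T_\lambda^{q-\gamma q}\,\|\lambda U\|_{\gamma q}^{\gamma q}\le\delta_0^q.
\]
For $T=M+T_\lambda+\lambda C_3(\|u\|_1+k^{1/\gamma})$ we have $(|g|-T)^+\le(|f|-M)^++(\lambda U-T_\lambda)^+$. So \eqref{T} applies, and
\[
k^\theta\le C_\lambda\big(M+\lambda\|u\|_1+k^{1/\gamma}\big).
\]
Since $\theta>1/\gamma$, Young's inequality absorbs the last term. With a new constant we obtain $k^{1/\gamma}\le k^\theta\le C_\lambda(M+\lambda\|u\|_1)$, which proves (b).
\end{proof}

\section{Final remarks}\label{s4}

For the model equation and $q>q_*$, even the level $k$ and the Sobolev inequality can be avoided. If one keeps the exact constants in the Bernstein computation, the threshold $q_*$ appears as the point where a quadratic form degenerates, and the bound becomes linear. Quantitative bounds of this kind are asked for in \cite{CGL} and \cite[Section 2]{G2}. The closest argument we know is Lions' integration by parts for $N=p=\gamma=q=2$, presented in \cite[Theorem 2.1]{G2}.

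\begin{prop}\label{model}
Let $a(t)=t^{p-2}$, $H(\xi)=|\xi|^\gamma$ and $q>\max\{q_*,2\}$. Every solution of \eqref{P} satisfies
\[
\big\||Du|^\gamma\big\|_q\le C\big(\|f-\lambda u\|_q+\eps^{\gamma/2}|\Omega|^{1/q}\big),
\]
where $C$ depends only on $N,p,\gamma,q$.
\end{prop}

\begin{proof}
Put $\mu=1/\alpha$, $m=\mu(q-2)$, $s=m+\mu$, and let $V=|X|$, $d=\dv X$, $F=V^\mu-d$. The fields $V^mX$ and $V^sX$ are $C^1$, and their derivatives vanish where $X=0$. So we integrate over $\{X\ne0\}$ only.

At a point of this set, let $B$ be the matrix of $DX$ in an orthonormal frame whose first vector is $X/V$, and let $y=B_{11}$. In this frame the matrix $A$ of \eqref{DX} is diagonal, so $B_{ij}B_{ji}\ge0$ for all $i,j$. Hence
\[
\tr\big(DX\,D(V^mX)\big)=V^m\big(\tr(B^2)+m(B^2)_{11}\big)\ge V^m\Big((1+m)y^2+\frac{(d-y)^2}{N-1}\Big).
\]
As $\dv(V^mX)=V^m(d+my)$, Lemma \ref{conv} yields
\[
\int V^mQ\le0,\qquad Q:=(1+m)y^2+\frac{(d-y)^2}{N-1}-d(d+my).
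\]
In the variables $d$ and $z=d+sy$ we have $Q=\kappa d^2+\kappa_1d\,z+\kappa_2z^2$, with constant coefficients and $\kappa_2>0$. Evaluating at $d=1$, $y=-1/s$ gives
\[
\kappa=\frac{s+1}{s^2}\Big(\frac{s+1}{N-1}+1-\mu\Big)=\frac{\mu(s+1)}{(N-1)s^2}\,(q-q_*)>0.
\]
Moreover $\int V^m(d+F)z=\int V^sz=\int\dv(V^sX)=0$. Therefore
\[
\kappa\int V^md^2\le\int V^m\big(\kappa_1Fz-\kappa_2z^2\big)\le\frac{\kappa_1^2}{4\kappa_2}\int V^mF^2.
\]
It follows that $\int V^{\mu q}=\int V^m(d+F)^2\le C\int V^mF^2$, and by H\"older's inequality $\|V^\mu\|_q\le C\|F\|_q$.

Finally, $F=g+V^\mu-|Du|^\gamma$. For every $\tau>0$ we have $\big|V^\mu-|Du|^\gamma\big|\le\tau|Du|^\gamma+C_\tau\eps^{\gamma/2}$, because both terms on the left are at most $v^\gamma$ and their ratio tends to $1$ as $|Du|^2/\eps\to\infty$. Taking $\tau$ small gives the claim.
\end{proof}

\begin{rem}
On the flat torus Lemma \ref{conv} holds with equality, and the potential estimate used in Section \ref{s3} can be applied on a period cube. All the results above therefore hold for periodic solutions as well, which is the setting of \cite{CG}.
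\end{rem}

\begin{rem}
In Theorem \ref{main2}(b) the dependence on $M$ cannot be replaced by a dependence on $\|f\|_{q_*}$ alone, as the examples for $p=2$ in \cite{CG,K} show. Like \cite{CGL}, we do not treat $q\le2$. For linear diffusions, results in that range can be found in \cite{G1,CV,K}. We also leave open whether the linear bound of Proposition \ref{model} extends, up to an additive constant, to all $a$ and $H$ satisfying \eqref{A} and \eqref{H}.
\end{rem}

\end{document}
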